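\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\def\var{{\rm var}}
\def\Zn{Z^{(n)}}
\def\Tn{T^{(n)}}
\def\GG{\mathbb{G}}
\def\mcD{\mathcal{D}}
\def\mcF{\mathcal{F}}
\def\mcH{\mathcal{H}}
\def\mcK{\mathcal{K}}
\def\mcR{\mathcal{R}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\br{\boldsymbol{r}}
\def\bp{\boldsymbol{p}}
\def\bone{\boldsymbol{1}}
\def\convp{\stackrel{{\rm p}}{\longrightarrow}}
\def\convD{\stackrel{{\rm D}}{\longrightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{Fluctuations of the final size of an epidemic on a network with two overlapping group structures}
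\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ball, Britton and Neal introduced a stochastic SIR epidemic among households and workplaces whose overlap is governed by a parameter $\theta$. They proved a law of large numbers for the size of a major outbreak and left the central limit theorem open. We prove a central limit theorem, with an explicit and strictly positive variance, and sharpen it to a local limit theorem. These results hold for all $0\le\theta\le1$ and all supercritical contact rates, whether or not local outbreaks can be infinite. Without global infection, no condition on the variance of the infectious period is needed. With global infection, finiteness of that variance is shown to be necessary and sufficient for fluctuations of order $\sqrt n$, where $n$ is the population size. When it is infinite, the law of large numbers still holds, and the final size inherits any stable limit obeyed by sums of infectious periods.
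\end{abstract}

{\it MSC2020 subject classifications:} Primary 92D30, 60F05; secondary 60J80, 05C80, 60K35.

\section{Introduction}\label{sec-intro}

A law of large numbers gives the fraction of a large community that a major outbreak infects. To judge how far a single outbreak may stray from that fraction, or to attach standard errors to estimates based on it, one needs its fluctuations. For homogeneously mixing populations these are classical, and a convenient route to them is the embedding of Scalia-Tomba~\cite{ST85,ST90}, which builds on the construction of Sellke~\cite{Sellke}. The same route gives central limit theorems for the households model (Ball et al.~\cite{BMST}) and its multitype version (Ball and Lyne~\cite{BL01}). It works there because, at a fixed level of global infectious pressure, the population falls apart into small independent groups.

This independence is lost once individuals have a workplace as well as a household. Ball and Neal~\cite{BN02} developed a general framework for such models, concentrating on the case in which local outbreaks are finite. Motivated by simulations of Patwardhan et al.~\cite{P23}, Ball, Britton and Neal~\cite{BBN} introduced a model that interpolates between households nested in workplaces ($\theta=0$) and independent partitions ($\theta=1$). They found the limiting probability of a major outbreak and proved a law of large numbers for its size, assuming that the infectious period $I$ has finite variance if there is global infection. In Section~7 of their paper they raise the problem of a central limit theorem. They point out two obstacles when $\theta>0$: the embedded process is a sum of overlapping contributions, and a usable variance is hard to find.

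The closest results that we know of concern configuration model graphs. Barbour and R\"ollin~\cite{BR19} proved asymptotic normality of the giant component by Stein's method. Ball~\cite{Ball21} used density dependent population processes to prove central limit theorems for SIR epidemics on such graphs with bounded degrees, and remarked that the method should extend to graphs with cliques, although the variance might be hard to calculate. These theorems do not cover the model of~\cite{BBN}, in which a single infectious period drives transmission in two different groups and in the community.

In this paper we determine the fluctuations throughout the supercritical regime. If there is no global infection, or if $\var(I)<\infty$, the size of a major outbreak obeys a central and a local limit theorem, with a variance that is computed from a single group of at most $2w$ individuals, $w$ being the workplace size. In the remaining case we show that fluctuations of order $\sqrt n$ are impossible, and we find the limit law whenever $I$ lies in a domain of attraction. We also remove the variance condition from the law of large numbers of~\cite{BBN}.

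The proof embeds the random allocation of workplaces along with the global contacts. We attach random labels to the individuals and places that are to be paired, as Janson and Luczak~\cite{JL09} do for half-edges. The \emph{complexes} of~\cite{BBN} then become exactly independent, and the final outcome solves a finite system of estimating equations. The labels bring in extra noise. However, its conditional law given the epidemic is known exactly, so it can be removed by dividing characteristic functions, much as in de-Poissonisation. The local limit theorem is obtained by isolating a sum of independent Bernoulli variables within the final size, a device used by Davis and McDonald~\cite{DM95} and Penrose and Peres~\cite{PP11}.

Section~\ref{sec-model} describes the model and recalls what we need from~\cite{BBN}. The results are stated in Section~\ref{sec-main} and illustrated in Section~\ref{sec-ill}. Section~\ref{sec-proofs} contains the proofs of the law of large numbers and of the central and local limit theorems, and Section~\ref{sec-heavy} treats infectious periods with infinite variance. Some remaining questions are mentioned in Section~\ref{sec-disc}.

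\section{The epidemic model}\label{sec-model}

\subsection{The network model}

Fix integers $h\ge2$ and $d\ge1$, and let $w=dh$. There are $n=mw$ individuals, living in households of size $h$, and $m$ workplaces, each with $w$ \emph{desks}. Initially each workplace is staffed by $d$ whole households. Independently of the others, each individual is a \emph{mover} with probability $\theta\in[0,1]$ and a \emph{remainer} otherwise. The movers give up their desks and are reassigned to the vacated desks by a uniformly random bijection. Households do not change.

\subsection{The epidemic on the network}

Individuals have independent infectious periods, distributed as a random variable $I\ge0$ with $\E[I]=1$. While infectious, an individual contacts each housemate at rate $\beta_H'=\beta_H/(h-1)$, each colleague at rate $\beta_W'=\beta_W/(w-1)$ and each member of the population at rate $\beta_G/n$, according to independent Poisson processes. Here $\beta_H,\beta_W,\beta_G\ge0$. Contacts of the first two kinds are \emph{local} and those of the third kind are \emph{global}. A susceptible who is contacted becomes infectious, and later permanently immune. There is one initial infective, chosen uniformly; by symmetry it may be taken to be a fixed individual.

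The \emph{final size} $\Zn$ is the number of individuals ever infected and the \emph{severity} $\Tn$ is the sum of their infectious periods. We assign to every individual in advance its infectious period and the contacts it would make if infected. Those infected are then the individuals who can be reached from the initial infective by a chain of contacts. A \emph{major outbreak} is the event $M_n=\{\Zn>\log n\}$.

\subsection{Notation and known results}

Limits are taken as $n\to\infty$ with all other parameters fixed, and ``whp'' means with probability tending to one. We say that $X_n=O_p(s_n)$ \emph{on $M_n$} if $X_n1_{M_n}=O_p(s_n)$, and likewise for $o_p$. Positive constants $c$ and $C$ may change from line to line.

In the limiting network, which is a tree of complexes, let $S$ be the number of individuals from whom a typical individual can be reached by local contacts. Let $A$ be the sum of the infectious periods of those whom it can reach by local contacts. The individual itself is included in both, and both may be infinite. Threshold parameters $R_*$ and $R_L$ are defined in~\cite{BBN}. We call the model \emph{supercritical} if $\beta_G>0$ and $R_*=\beta_G\E[S]>1$, or if $\beta_G=0$ and $R_L>1$, the latter inequality being equivalent to $\P(S=\infty)>0$. In either case the equation
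\begin{equation}\label{eq-z}
1-z=\E\left[\re^{-\beta_GzS};\,S<\infty\right]
\end{equation}
has a unique positive root $z$.

\begin{theorem}[Ball, Britton and Neal~\cite{BBN}, Theorems 3.1 and 3.2]\label{thm-BBN}
{\rm(a)} $\P(M_n)\to\rho$, where $\rho>0$ if and only if the model is supercritical. If $\beta_G>0$, then $1-\rho$ is the smallest root in $[0,1]$ of $\E[\re^{-\beta_G(1-s)A}]=s$.

{\rm(b)} If the model is supercritical, and $\beta_G=0$ or $\var(I)<\infty$, then $n^{-1}\Zn\,|\,M_n\convp z$.
\end{theorem}

\section{Main results}\label{sec-main}

From now on the model is assumed to be supercritical. The first result says that the variance condition in Theorem~\ref{thm-BBN}(b) is not needed.

\begin{theorem}\label{thm-lln}
For every infectious period distribution with mean one, $n^{-1}\Zn\,|\,M_n\convp z$.
\end{theorem}

The second is our principal result. Write $\varphi_\sigma$ for the ${\rm N}(0,\sigma^2)$ density.

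\begin{theorem}\label{thm-clt}
Suppose that $\beta_G=0$ or $\var(I)<\infty$. The constant $\sigma^2$ defined by~\eqref{eq-sigma} in Section~\ref{sec-fixed} is finite and strictly positive, and
\begin{equation}\label{eq-clt}
\frac{\Zn-nz}{\sqrt n}\,\Big|\,M_n\convD{\rm N}(0,\sigma^2).
\end{equation}
Moreover, for every $\epsilon>0$,
\begin{equation}\label{eq-llt}
\sup_{l\ge\epsilon n}\left|\sqrt n\,\P(\Zn=l)-\rho\,\varphi_\sigma\!\left(\frac{l-nz}{\sqrt n}\right)\right|\to0,
\end{equation}
the supremum being over integers, and
\begin{equation}\label{eq-tv}
\sum_{l\in\mathbb Z}\left|\P(\Zn=l\,|\,M_n)-\frac1{\sqrt n}\,\varphi_\sigma\!\left(\frac{l-nz}{\sqrt n}\right)\right|\to0.
\end{equation}
\end{theorem}

The third result covers all other cases. It involves the constant $\kappa$ defined by~\eqref{eq-lambda}, which is strictly positive when $\beta_G>0$. Let $W_j$ denote a sum of $j$ independent copies of $I$.

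\begin{theorem}\label{thm-heavy}
Suppose that $\beta_G>0$ and $\var(I)=\infty$.

{\rm(a)} For every $C>0$, $\ \sup_{t\in\mathbb R}\P\left(|\Zn-t|\le C\sqrt n\,\big|\,M_n\right)\to0$.

{\rm(b)} Suppose that $(W_n-n\mu_n)/s_n\convD\Lambda(1)$ for some constants $\mu_n$ and $s_n>0$, where $\Lambda$ is a non-degenerate stable L\'evy process. For large $n$, let $z_n$ be the positive root of~\eqref{eq-z} with $\beta_G$ replaced by $\mu_n\beta_G$. Then
\[
\frac{\Zn-nz_n}{s_n}\,\Big|\,M_n\convD\kappa\Lambda(z).
\]
\end{theorem}

\begin{remark}
By part (a), the hypothesis of Theorem~\ref{thm-clt} is necessary for a limit law on the scale $\sqrt n$, however $\Zn$ is centred. In part (b) the index of $\Lambda$ may be any number in $[1,2]$. If it exceeds one, we may take $\mu_n=1$ and $z_n=z$.
\end{remark}

\section{Illustrations}\label{sec-ill}

If $\theta=\beta_H=\beta_W=0$, the population mixes homogeneously and~\eqref{eq-sigma} reduces to the classical expression
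\[
\sigma^2=\frac{z(1-z)\{1+\beta_G^2(1-z)\var(I)\}}{\{1-\beta_G(1-z)\}^2}.
\]

Next take $\theta=1$ and $I\equiv1$, the standard households-workplaces model. Let $f_H$ be the probability-generating function (PGF) of the number of housemates from whom a given individual can be reached by household contacts, and define $f_W$ likewise for a workplace. Put $u=\re^{-\beta_Gz}$, let $(x,y)$ be the smallest solution in $[0,1]^2$ of $x=uf_H(uy)$, $y=f_W(x)$, and set
\[
m_H=\frac{uyf_H'(uy)}{f_H(uy)},\qquad m_W=\frac{xf_W'(x)}{f_W(x)}.
\]
Let $hv_H$ be the variance of the number infected in an isolated household whose members independently escape outside infection with probability $uy$. Let $wv_W$ be the corresponding variance for a workplace, with escape probability $x$. Then (see Remark~\ref{rem-const})
\begin{equation}\label{eq-hw}
\sigma^2=\frac{(1+m_W)^2v_H+(1+m_H)^2v_W-z(1-z)(1+m_H)^2(1+m_W)^2}{\{1-m_Hm_W-\beta_G(1-z)(1+m_H)(1+m_W)\}^2}.
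\end{equation}
This one formula applies with or without global infection, and on both sides of $R_L=1$.

Finally, suppose that $\P(I>t)\sim Ct^{-\alpha}$ with $1<\alpha<2$, and that $R_L>1$. If $\beta_G=0$, the fluctuations are normal and of order $\sqrt n$. For any $\beta_G>0$, however small, they are $\alpha$-stable and of order $n^{1/\alpha}$.

\section{Derivations and proofs of Theorems~\ref{thm-lln} and~\ref{thm-clt}}\label{sec-proofs}

\subsection{Introduction}

We study one complex under outside infection in Section~\ref{sec-complex} and use it to define $\sigma^2$ in Section~\ref{sec-fixed}. In Section~\ref{sec-embed} the epidemic is assembled from independent complexes. The theorems are proved in Sections~\ref{sec-lln}--\ref{sec-llt}. We start with two preliminary facts.

Take the infected individuals one at a time, in order of discovery, and reveal the infectious period and contacts of each when its turn comes. Then run through the uninfected individuals. Whose turn is next depends only on what has been revealed, so the successive periods $I_1',\dots,I_n'$ are independent copies of $I$. With $W_j=I_1'+\dots+I_j'$,
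\begin{equation}\label{eq-walk}
\Tn=W_{\Zn},\qquad\text{and }M_n\text{ is independent of }(I_j':j>\log n).
\end{equation}
In particular, $\Tn-\Zn=o_p(n)$ by the strong law of large numbers.

\begin{lemma}\label{lem-gap}
$\lim_{\epsilon\downarrow0}\limsup_n\P(\log n<\Zn\le\epsilon n)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-BBN}(b) we may assume that $\beta_G>0$. Truncate all infectious periods at $L$, which can only reduce $\Zn$, and mark the quantities of the truncated model by a subscript $L$. After a change of time unit, Theorem~\ref{thm-BBN} applies to that model. Each finite chain of contacts survives the truncation once $L$ is large, so $A_L\uparrow A$. Fix $s\in(1-\rho,1)$. By strict convexity $\E[\re^{-\beta_G(1-s)A}]<s$. The same holds for $A_L$ when $L$ is large, and then $\rho_L>1-s$ and $z_L>0$. Hence $\liminf_n\P(\Zn>nz_L/2)\ge\rho_L>1-s$. Since $\limsup_n\P(M_n)\le\rho$, letting $s\downarrow1-\rho$ gives the result.
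\end{proof}

\subsection{A single complex}\label{sec-complex}

A complex has $w$ \emph{residents}, divided into $d$ households, and $w$ desks, desk $i$ belonging initially to resident $i$. Independently for $i=1,\dots,w$, generate the following, the three items being independent:
\begin{itemize}
\item whether resident $i$ is a mover, and a uniformly random ordering of the desks other than desk $i$;
\item a period $I_i$ and, conditionally independently given $I_i$, a number $K_i\sim{\rm Bin}(w-1,1-\re^{-\beta_W'I_i})$ and an arc from $i$ to each housemate with probability $1-\re^{-\beta_H'I_i}$;
\item four independent \emph{labels} $U_i^G,U_i^H,U_i^W,V_i$, uniform on $(0,1)$.
\end{itemize}
We call $K_i$ the \emph{type} of resident $i$; it is the number of colleagues that $i$ contacts. Let $p_k=\P(K_1=k)$, $\mcK=\{k:p_k>0\}$, $\bp=(p_k)_{k\in\mcK}$ and $\iota_k=\E[I_1\,|\,K_1=k]$. Note that $p_0>0$.

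A remainer occupies its own desk. The desk of a mover is occupied by an additional node, called a \emph{visitor}. An individual who moves will thus be represented twice, as a mover in one complex and as a visitor in the complex where it works.

The rest of the population acts on the complex through a parameter $\tau=(\bx,\by,q,\br)$, where $\bx,\by\in[0,1]^{\mcK}$, $q\le1$ and $\br$ is a probability vector on $\mcK$. The visitor at desk $i$ has type $k$ if $\sum_{l<k}r_l<V_i\le\sum_{l\le k}r_l$. An occupant of type $k$ sends arcs to the occupants of the first $k$ desks in the ordering attached to its desk. The \emph{seeds} are
\begin{itemize}
\item the residents with $U_i^G\ge\re^{-\beta_G(1-q)}$ (\emph{global seeds});
\item for each $k$, the type-$k$ movers with $U_i^H\ge y_k$ and the type-$k$ visitors with $U_i^W\ge x_k$.
\end{itemize}
A node $i$ is \emph{infected}, written $\chi_i=1$, if it is a seed or can be reached from a seed along arcs. Otherwise $\chi_i=0$.

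Let $Q(\tau)$ be the probability that resident $1$ is not infected. Let $F(\tau)$ be the same probability when resident $1$ is made a mover and $U_1^H$ is ignored. Let $G(\tau)$ be the probability that the visitor at desk $1$ is not infected, when resident $1$ is made a mover and $U_1^W$ is ignored. These are polynomials in $\bx$, $\by$, $\br$ and $\re^{-\beta_G(1-q)}$. Put $\Phi=(F,G,Q)^\top$. For scalars $x$ and $y$, write $\Phi(x,y,q)=\Phi(x\bone,y\bone,q,\bp)$.

We need the following functions of the complex and of $\tau$. Let $\nu_k^H$ and $\nu_k^W$ be the numbers of movers and of visitors of type $k$, and let
\begin{gather*}
\zeta=\sum_{\text{residents}}\chi_i,\qquad\zeta^I=\sum_{\text{residents}}I_i\chi_i,\\
\psi_k^H=\sum_{\text{type-}k\text{ movers}}(1-\chi_i-x_ky_k),\qquad
\psi_k^W=\sum_{\text{type-}k\text{ visitors}}(1-\chi_i-x_ky_k).
\end{gather*}
Whether a node is infected does not depend on the arcs leaving it. Its own type and period therefore matter only through the level $x_k$ or $y_k$ with which its label is compared. This gives
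\begin{equation}\label{eq-means}
\begin{aligned}
\E[\nu_k^H]&=w\theta p_k,&\E[\nu_k^W]&=w\theta r_k,\\
\E[\psi_k^H]&=w\theta p_ky_k(F-x_k),\quad&\E[\psi_k^W]&=w\theta r_kx_k(G-y_k),\\
\E[\zeta]&=w(1-Q),&\E[\zeta^I]&=w\Big\{1-Q-\theta F\sum_kp_k(\iota_k-1)y_k\Big\}.
\end{aligned}
\end{equation}

If $\theta=0$, there are no movers or visitors and $Q$ depends on $q$ alone. Everything concerning $\bx,\by,\br,F$ and $G$ is then to be deleted. We write the proofs for $\theta>0$; they remain valid after this deletion.

\subsection{The fixed point and the asymptotic variance}\label{sec-fixed}

On $[0,1]^3$, $\Phi(x,y,q)$ is the offspring PGF of a branching process with three kinds of particle. A particle of kind $1$, $2$ or $3$ generates a complex, rooted at the node appearing in the definition of $F$, $G$ or $Q$, respectively. Consider the nodes from which the root can be reached, the root included. Each visitor among them gives a child of kind $1$ and each mover a child of kind $2$, except that the root gives no such child if the parent has kind $1$ or $2$. In addition, each resident among them gives a Poisson number of children of kind $3$, with mean $\beta_G$. Particles of kinds $1$ and $2$ are childless with positive probability.

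\begin{lemma}\label{lem-fixed}
The map $\Phi$ has exactly one fixed point $v_*=(x_*,y_*,q_*)$ in $[0,1]^2\times[0,1)$. It satisfies $q_*=1-z$ and $0<x_*y_*<1$, and the Jacobian matrix $J$ of $\Phi(x,y,q)$ at $v_*$ has spectral radius less than one.
\end{lemma}

\begin{proof}
If children of kind $3$ are discarded, the process started from a particle of kind $3$ explores the limiting local susceptibility set one complex at a time, as in~\cite{BBN}, Section~5.3. Each individual in that set is met exactly once as a resident, so the number of residents met is $S$. For fixed $q$, let $(x(q),y(q))$ be the smallest solution of $x=F(x,y,q)$, $y=G(x,y,q)$. Iteration from $(0,0)$ shows that $x(q)$ and $y(q)$ are the possibly defective PGFs, evaluated at $\re^{-\beta_G(1-q)}$, of the number of residents met from an ancestor of kind $1$ or $2$. Hence
\begin{equation}\label{eq-QS}
Q(x(q),y(q),q)=\E\left[\re^{-\beta_G(1-q)S};\,S<\infty\right].
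\end{equation}
By~\eqref{eq-z}, the choice $q=1-z$ gives a fixed point.

Now let $v=(x,y,q)$ be any fixed point with $q<1$, and let $J$ be the Jacobian there. All coordinates of $v$ are positive, because with positive probability no arc enters the root. If $\beta_G>0$, then $x\le\re^{-\beta_G(1-q)}<1$, and $y<1$ unless $\beta_W=0$, in which case $G\equiv1$. If $\beta_G=0$, supercriticality forces $\theta,\beta_H,\beta_W>0$, as otherwise $S$ is bounded. Then $F$ is strictly increasing in $y$, $G$ is strictly increasing in $x$, and $Q(1,1,q)=1$, so $x<1$ and $y<1$. Thus $0<xy<1$ in every case, and the rows of $J$ with index outside $\mathcal A=\{i:v_i<1\}$ vanish.

For $i,j\in\mathcal A$ put $P_{ij}=J_{ij}(1-v_j)/(1-v_i)$. The function $t\mapsto\Phi_i(v+t(\bone-v))$ is a power series with non-negative coefficients, equal to $v_i$ at $0$ and to $1$ at $1$. So $\sum_jP_{ij}\le1$, with equality only if a particle of kind $i$ almost surely has at most one child with kind in $\mathcal A$.

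Suppose that $P$ has spectral radius one. Then it has a closed irreducible class $\mathcal C$ on which all row sums equal one. Children of kind $3$ come in Poisson numbers, so $3\notin\mathcal C$. For $i\in\mathcal C$ the fixed point equation now reads
\[
1-v_i=\sum_{j\in\mathcal C}\P(\text{a particle of kind $i$ has a child of kind $j$})\,(1-v_j).
\]
These events are disjoint, and their probabilities add up to less than one because the particle may be childless. Choosing $i\in\mathcal C$ to maximise $1-v_i$ gives a contradiction. Hence $P$, and therefore $J$, has spectral radius less than one.

Finally, let $v^\circ$ be the smallest fixed point of $\Phi$. The partial derivatives of $\Phi$ are non-decreasing, so $0\le v-v^\circ=\Phi(v)-\Phi(v^\circ)\le J(v-v^\circ)$. Iterating gives $v=v^\circ$, which proves uniqueness.
\end{proof}

Let $\tau_*=(x_*\bone,y_*\bone,q_*,\bp)$, and define a row vector $\lambda$, a number $\kappa$ and a function $\Psi$ by
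\begin{equation}\label{eq-lambda}
\lambda=(0,0,1)({\rm Id}-J)^{-1},\qquad\kappa=\lambda_3-1,\qquad\Psi(\tau)=\lambda\Phi(\tau).
\end{equation}
All derivatives below are evaluated at $\tau_*$, and $\partial_{r_k}$ denotes the derivative in $\br$ in the direction $\boldsymbol e_k-\bp$, where $\boldsymbol e_k$ is the $k$th unit vector. We have $\partial_q\Psi=(\lambda J)_3=\kappa$. So $\kappa=0$ if $\beta_G=0$, while $\kappa\ge\partial_qQ>0$ if $\beta_G>0$. Put
\begin{equation}\label{eq-ab}
a_k=\frac{\partial_{x_k}\Psi}{\theta p_ky_*},\qquad
b_k=\frac{\partial_{y_k}\Psi}{\theta p_kx_*}+\kappa(\iota_k-1),\qquad
\gamma_k=\frac{\partial_{r_k}\Psi}{\theta}.
\end{equation}
For a single complex with parameter $\tau_*$, let
\begin{equation}\label{eq-Y}
Y=\zeta+\kappa\zeta^I-\sum_{k\in\mcK}\left\{a_k\psi_k^H+b_k\psi_k^W+\gamma_k(\nu_k^H-\nu_k^W)\right\}.
\end{equation}
The variance in Theorem~\ref{thm-clt} is
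\begin{equation}\label{eq-sigma}
\sigma^2=\frac{\var(Y)}{w}-\theta x_*y_*(1-x_*y_*)\sum_{k\in\mcK}p_k(a_k+b_k)^2.
\end{equation}
It is finite under the hypothesis of that theorem, since $|Y|\le C(1+\kappa\sum_iI_i)$. Both $\Phi$ and $\var(Y)$ are finite sums over the configurations of one complex.

\subsection{The embedding}\label{sec-embed}

Take $m$ independent complexes. Let $\mcD$ be the $\sigma$-field generated by all their data except the labels $U^H$ and $U^W$. Let $N_k$ be the total number of type-$k$ movers. There are as many visitors as movers. By placing the partial sums of a probability vector $\hat\br$ at order statistics of the visitors' labels $V_i$, we can therefore arrange that there are exactly $N_k$ visitors of type $k$, for every $k$. This $\hat\br$ is $\mcD$-measurable.

Make resident $1$ of complex $1$ an additional seed. Start with $\bx=\by=\bone$, $q=1$, $\br=\hat\br$ and all nodes unpaired. Repeat the following, updating the infected nodes after each step.
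\begin{enumerate}
\item[(i)] If some infected mover or visitor is unpaired, take the first one in a fixed order, and let $k$ be its type. If it is a mover, choose as its \emph{partner} the unpaired type-$k$ visitor with the largest label $U^W$, and lower $x_k$ to that label. If it is a visitor, choose as its partner the unpaired type-$k$ mover with the largest label $U^H$, and lower $y_k$ to that label. Pair the two nodes.
\item[(ii)] Otherwise, set $q=1-n^{-1}\sum I_i$, the sum being over all infected residents. Stop if this leaves $q$ unchanged.
\end{enumerate}
The procedure stops after finitely many steps, at $\hat\tau=(\hat\bx,\hat\by,\hat q,\hat\br)$ say. A mover or visitor is then infected if and only if it is paired. So there are equally many uninfected movers and uninfected visitors of type $k$; call this number $L_k$. Let $\mcF$ be generated by $\mcD$ and the sequence of pairs formed.

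\begin{lemma}\label{lem-embed}
{\rm(a)} The final set of infected nodes is $\mcF$-measurable. The number of infected residents and the sum of their periods have the joint law of $(\Zn,\Tn)$.

{\rm(b)} Given $\mcF$, the products $\hat x_k\hat y_k$ $(k\in\mcK)$ are independent, and $\hat x_k\hat y_k$ is distributed as the $(L_k+1)$th smallest of $N_k$ independent uniform variables on $(0,1)$. It equals one if $L_k=N_k$.
\end{lemma}

\begin{proof}
The label $U^H$ or $U^W$ of an unpaired node lies below the current level. A node that initiates a pairing is infected already, so nothing changes if the level later passes its label. Hence at each stage the infected nodes are those reachable from the initial infective, the global seeds and the partners chosen so far. This set, and with it the choice of the next step, is determined by $\mcD$ and the pairs formed so far.

By induction, given $\mcD$ and all previous pairs and levels, the labels of the unpaired type-$k$ visitors and movers are independent and uniform on $(0,x_k)$ and $(0,y_k)$, respectively. So in a step (i) with $l$ candidates the partner is uniformly distributed. Independently of which partner it is, $x_ky_k$ is multiplied by a factor distributed as the maximum of $l$ uniform variables. The conditional law of later pairs does not involve these factors. They are therefore still independent, with the same laws, given $\mcF$. For type $k$ the successive values of $l$ are $N_k,N_k-1,\dots,L_k+1$, and (b) follows from the usual product representation of uniform order statistics.

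Pair the leftover nodes uniformly at random within types. Given $\mcD$, the resulting bijection from movers to visitors is uniform among those that preserve type. The labels $V_i$ allocate the types to the visitors uniformly, subject to the totals $N_k$. After averaging over these labels, the bijection is therefore uniform among all bijections, given the other data in $\mcD$. Identifying each mover with its visitor thus produces the network and the local contacts of Section~\ref{sec-model}.

Each step infects only individuals whose infection is forced by a local contact or by the rule in (ii), and at the end nothing more is forced. So the infected residents form the smallest set $\mathcal I$ that contains the initial infective, is closed under local contacts, and contains every $i$ with $U_i^G\ge\exp(-\beta_Gn^{-1}\sum_{j\in\mathcal I}I_j)$. This is Sellke's construction of the final outcome~\cite{Sellke,BN02}, which proves (a).
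\end{proof}

We use this realisation until the end of Section~\ref{sec-clt}, so that $\hat q=1-\Tn/n$. Put
\[
\Delta_k=n^{-1}(L_k-N_k\hat x_k\hat y_k).
\]
By Lemma~\ref{lem-embed}(b), the conditional mean and variance of $\Delta_k$ are both $O(1/n)$, so $\Delta_k=O_p(n^{-1/2})$. For a function $f$ of a complex, with value $f_j(\tau)$ on complex $j$, write
\[
\bar f(\tau)=\frac1n\sum_{j=1}^mf_j(\tau),\qquad\GG f(\tau)=\bar f(\tau)-\frac1w\E[f(\tau)].
\]
The additional seed is not included in $f_1$. As it affects only complex $1$,
\begin{equation}\label{eq-est}
\begin{gathered}
\bar\nu_k^H=\bar\nu_k^W(\hat\tau)=N_k/n,\qquad
\bar\psi_k^H(\hat\tau)=\Delta_k+O(1/n),\qquad\bar\psi_k^W(\hat\tau)=\Delta_k+O(1/n),\\
\bar\zeta(\hat\tau)=\Zn/n+O(1/n),\qquad\bar\zeta^I(\hat\tau)=1-\hat q+O_p(1/n).
\end{gathered}
\end{equation}

Let $\Theta$ be the compact set of parameters with $q\ge-1$. Then $\hat\tau\in\Theta$ whp. Call a visitor \emph{sheltered} if no arc enters it. Call a mover sheltered if no arc enters it and $U_i^G<\re^{-2\beta_G}$.

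\begin{lemma}\label{lem-emp}
Let $f$ be $\zeta$, $\nu_k^H$, $\nu_k^W$, $\psi_k^H$, $\psi_k^W$, or the number of sheltered movers or of sheltered visitors of type $k$. If $\var(I)<\infty$, allow also $f=\zeta^I$. Then $\sup_{\Theta}|\GG f|=O_p(n^{-1/2})$. Further, $\GG f(\tau_n)-\GG f(\tau_*)=o_p(n^{-1/2})$ for any random $\tau_n\convp\tau_*$.
\end{lemma}

\begin{proof}
In each case $|f|\le B$, where $B$ is square integrable and independent of the labels. Divide $\Theta$ into $O(\epsilon^{-3w})$ cells of diameter at most $\epsilon$. The types and seeds are constant over a cell unless some label falls in a fixed set of measure $O(\epsilon)$. When they are constant, $f$ varies by $O(\epsilon)$. So the supremum and infimum of $f$ over the cell differ by $O(\epsilon^{1/2})$ in $L^2$. It follows that $\tau\mapsto f(\tau)$ is continuous in $L^2$, and that the $L^2$ bracketing numbers of $\{f(\tau):\tau\in\Theta\}$ grow polynomially.

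A class with a finite bracketing integral is Donsker (van der Vaart~\cite{vdV}, Theorem~19.5), which gives the first assertion. For a Donsker class, the values of the empirical process at a fixed function and at a random function converging to it in $L^2$, in probability, differ by $o_p(1)$ (\cite{vdV}, Lemma~19.24). This gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-lln}}\label{sec-lln}

We prove slightly more, again with no assumption on $\var(I)$.

\begin{lemma}\label{lem-cons}
We have $\hat\br=\bp+O_p(n^{-1/2})$ and, with $\hat x=F(\hat\tau)$ and $\hat y=G(\hat\tau)$,
\begin{equation}\label{eq-approx}
(\hat x,\hat y,1-\Zn/n)^\top=\Phi(\hat x,\hat y,\hat q)+O_p(n^{-1/2}).
\end{equation}
On $M_n$, $\ \hat\tau-\tau_*=o_p(1)$ and $\Zn/n-z=o_p(1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq-means}, \eqref{eq-est} and Lemma~\ref{lem-emp}, $N_k/n$ is within $O_p(n^{-1/2})$ of both $\theta p_k$ and $\theta\hat r_k$. This gives the first claim.

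Next we show that $\hat x_k$ and $\hat y_k$ stay away from zero. A visitor is sheltered if all other occupants of its workplace have type $0$. So by Lemma~\ref{lem-emp} there are whp at least $cn$ sheltered visitors of type $k$, and similarly at least $cn$ sheltered movers of type $k$. These two sets are $\mcD$-measurable. Given $\mcD$, the number of pairs between them in the completed bijection is hypergeometric, so it is whp at least $c^2n/2$. If $\Tn\le2n$, each such pair is an individual who escapes infection, unless it is the initial infective. Thus $L_k/N_k$ is whp bounded below by a positive constant. Since $\Delta_k=o_p(1)$, so is $\hat x_k\hat y_k$.

We may now divide by $\hat y_k$ and $\hat x_k$ in the equations for $\psi_k^H$ and $\psi_k^W$. By~\eqref{eq-means}, \eqref{eq-est} and Lemma~\ref{lem-emp}, each of $\hat x_k-\hat x$, $\hat y_k-\hat y$ and $1-\Zn/n-Q(\hat\tau)$ is $O_p(n^{-1/2})$. As $\Phi$ is Lipschitz on $\Theta$, this proves~\eqref{eq-approx}.

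By~\eqref{eq-walk}, $\hat q=1-\Zn/n+o_p(1)$. So $\hat v=(\hat x,\hat y,1-\Zn/n)\in[0,1]^3$ satisfies $\Phi(\hat v)-\hat v\convp0$. For $\epsilon\in(0,z)$, the only fixed point in the compact set $[0,1]^2\times[0,1-\epsilon]$ is $v_*$, by Lemma~\ref{lem-fixed}. Hence $\hat v-v_*=o_p(1)$ on $\{\Zn>\epsilon n\}$. By Lemma~\ref{lem-gap} the same holds on $M_n$, and the remaining claims follow.
\end{proof}

Since $\P(M_n)\to\rho>0$, Theorem~\ref{thm-lln} is proved.

\subsection{Proof of Theorem~\ref{thm-clt}: the central limit theorem}\label{sec-clt}

Assume that $\beta_G=0$ or $\var(I)<\infty$. Below, $\GG f$ means $\GG f(\tau_*)$.

\begin{lemma}\label{lem-lin}
On $M_n$,
\[
\Zn/n-z-\sum_k(a_k+b_k)\Delta_k=\GG Y+o_p(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
If $\beta_G=0$, no function of the complex depends on $q$. In that case we replace $\hat q$ by $q_*$, omit the equation for $\delta q$ below and put $\varepsilon^G=0$.

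Let $\delta$ denote an increment from $\tau_*$ to $\hat\tau$, so that $\delta x_k=\hat x_k-x_*$, $\delta F=F(\hat\tau)-x_*$, and so on. Put $\eta_n=n^{-1/2}+|\delta\tau|$, and write $\approx$ for equality up to $o_p(\eta_n)$ on $M_n$. By Lemmas~\ref{lem-emp} and~\ref{lem-cons}, we may replace $\GG f(\hat\tau)$ by $\GG f$ in each equation of~\eqref{eq-est} that is used. Inserting the means~\eqref{eq-means} gives
\begin{align*}
\delta x_k&\approx\delta F+\varepsilon_k^H,&\varepsilon_k^H&=(\GG\psi_k^H-\Delta_k)/(\theta p_ky_*),\\
\delta y_k&\approx\delta G+\varepsilon_k^W,&\varepsilon_k^W&=(\GG\psi_k^W-\Delta_k)/(\theta p_kx_*),\\
\delta r_k&\approx\varepsilon_k^R,&\varepsilon_k^R&=\GG(\nu_k^H-\nu_k^W)/\theta,\\
\delta q&\approx\delta Q+\varepsilon^G,&\varepsilon^G&=\theta x_*\sum_kp_k(\iota_k-1)\varepsilon_k^W-\GG\zeta^I.
\end{align*}
The last line uses the second and the identity $\sum_kp_k(\iota_k-1)=0$. Every $\varepsilon$ is $O_p(n^{-1/2})$.

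The columns of $J$ are $\sum_k\partial_{x_k}\Phi$, $\sum_k\partial_{y_k}\Phi$ and $\partial_q\Phi$. Substituting the four relations into the Taylor expansion of $\Phi$ therefore yields
\begin{equation}\label{eq-linear}
({\rm Id}-J)\,\delta\Phi\approx\sum_k\left(\varepsilon_k^H\partial_{x_k}\Phi+\varepsilon_k^W\partial_{y_k}\Phi+\varepsilon_k^R\partial_{r_k}\Phi\right)+\varepsilon^G\partial_q\Phi.
\end{equation}
The matrix ${\rm Id}-J$ is invertible. So $\delta\Phi$, and then $\delta\tau$, is $O_p(n^{-1/2})+o_p(\eta_n)$. Consequently $\eta_n=O_p(n^{-1/2})$ on $M_n$, and $\approx$ means equality up to $o_p(n^{-1/2})$.

Multiply~\eqref{eq-linear} on the left by $\lambda$. Using $\partial_q\Psi=\kappa$ and~\eqref{eq-ab}, we obtain
\[
\delta Q\approx\sum_k\left\{a_k(\GG\psi_k^H-\Delta_k)+b_k(\GG\psi_k^W-\Delta_k)+\gamma_k\GG(\nu_k^H-\nu_k^W)\right\}-\kappa\,\GG\zeta^I.
\]
Finally, $\Zn/n-z\approx\GG\zeta-\delta Q$ by~\eqref{eq-est}, and the lemma follows from~\eqref{eq-Y}.
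\end{proof}

The next lemma shows that conditioning on a major outbreak does not affect the limit of $\sqrt n\,\GG Y$.

\begin{lemma}\label{lem-mix}
For $t\in\mathbb R$, $\ \E[\exp(\ri t\sqrt n\,\GG Y);M_n]\to\rho\exp\{-t^2\var(Y)/(2w)\}$.
\end{lemma}

\begin{proof}
Let $u_n=1-n^{-3/4}$. Call a complex \emph{special} if it is complex $1$ or if one of its labels $U^G,U^H,U^W$ exceeds $u_n$. The expected number of special complexes is $O(n^{1/4})$. Let $\mathcal S_n$ be the $\sigma$-field generated by the set of special complexes and their data.

Recall that $|Y|\le B$, with $B$ square integrable and independent of the labels. The special complexes thus contribute $O_p(n^{-1/4})$ to $\sqrt n\,\GG Y$. Given $\mathcal S_n$, the other complexes are independent, each being conditioned on an event that has probability $1-O(n^{-3/4})$ and is independent of $B$. This conditioning changes the mean and variance of $Y$ by $O(n^{-3/4})$. By Lindeberg's theorem,
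\[
\E[\exp(\ri t\sqrt n\,\GG Y)\,|\,\mathcal S_n]\convp\exp\{-t^2\var(Y)/(2w)\}.
\]
It remains to find $E_n\in\mathcal S_n$ whose symmetric difference with $M_n^c$ has probability tending to zero.

Run the procedure of Section~\ref{sec-embed} on the special complexes alone, with $\bp$ in place of $\hat\br$ and with the same $n$ in step (ii). Abort if step (i) finds no partner with label above $u_n$, or if step (ii) makes $\re^{-\beta_G(1-q)}\le u_n$. Let $E_n$ be the event that this run ends without aborting and infects at most $\log n$ residents.

The expected number of labels $V_i$ in special complexes that lie within $n^{-1/3}$ of a partial sum of $\bp$ is $O(n^{1/4-1/3})$. Since $\hat\br-\bp=O_p(n^{-1/2})$, whp all visitors in special complexes have the same type under $\hat\br$ as under $\bp$. In that case the restricted and full runs agree until one of $x_k$, $y_k$, $\re^{-\beta_G(1-q)}$ falls to $u_n$ or below, because until then only special complexes contain seeds. So $\P(E_n\cap M_n)\to0$.

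On $M_n^c$ we have $N_k-L_k\le\log n$. By Lemma~\ref{lem-embed}(b), $\E[1-\hat x_k\hat y_k\,|\,\mcF]=(N_k-L_k)/(N_k+1)$, so $1-\hat x_k\hat y_k=O_p(n^{-1}\log n)$ on $M_n^c$. By~\eqref{eq-walk}, also $1-\hat q=O_p(n^{-1}\log n)$ on $M_n^c$. The probability that $M_n^c$ occurs and some level falls to $u_n$ therefore tends to zero. Hence $\P(M_n^c\setminus E_n)\to0$.
\end{proof}

We can now remove the noise due to the labels. Put
\[
X_n=\frac{\Zn-nz}{\sqrt n},\qquad D_n=\sqrt n\sum_k(a_k+b_k)\Delta_k,\qquad
\sigma_0^2=\theta x_*y_*(1-x_*y_*)\sum_kp_k(a_k+b_k)^2.
\]
On $M_n$ we have $N_k/n=\theta p_k+o_p(1)$ and $L_k/N_k=x_*y_*+o_p(1)$, where $0<x_*y_*<1$. Lemma~\ref{lem-embed}(b) and the central limit theorem for uniform order statistics give
\[
\E[\re^{-\ri tD_n}\,|\,\mcF]=\re^{-t^2\sigma_0^2/2}+o_p(1)\qquad\text{on }M_n.
\]
Both $X_n$ and $M_n$ are $\mcF$-measurable, so
\[
\E[\re^{\ri t(X_n-D_n)};M_n]=\re^{-t^2\sigma_0^2/2}\,\E[\re^{\ri tX_n};M_n]+o(1).
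\]
By Lemmas~\ref{lem-lin} and~\ref{lem-mix}, the left-hand side tends to $\rho\exp\{-t^2\var(Y)/(2w)\}$. Therefore $\E[\re^{\ri tX_n}\,|\,M_n]\to\re^{-t^2\sigma^2/2}$, where $\sigma^2=w^{-1}\var(Y)-\sigma_0^2$. Characteristic functions are bounded by one, so $\sigma^2\ge0$, and~\eqref{eq-clt} follows. That $\sigma^2>0$ is shown in Section~\ref{sec-llt}.

\begin{remark}\label{rem-const}
If $I\equiv1$, a mover's number of workplace contacts is independent of its other attributes, so it can be drawn afresh at the desk that the mover takes. Types are then unnecessary. The same proof, with a single pool of movers and visitors and no parameter $\br$, gives~\eqref{eq-Y} and~\eqref{eq-sigma} with one term in each sum, where $p=1$, $a=\lambda_1/(\theta y_*)$, $b=\lambda_2/(\theta x_*)$ and $\gamma=0$.

If also $\theta=1$, then $F=uf_H(uy)$, $G=f_W(x)$ and $Q=yF$, with $u=\re^{-\beta_G(1-q)}$. Let $\Gamma$ be the expression in braces in~\eqref{eq-hw}. Solving $\lambda({\rm Id}-J)=(0,0,1)$ gives
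\[
1+\kappa=(1-m_Hm_W)/\Gamma,\qquad1+\kappa+a=(1+m_W)/\Gamma,\qquad b=(1+m_H)/\Gamma.
\]
The households and the workplace of a complex are now independent, so $w^{-1}\var(Y)=(1+\kappa+a)^2v_H+b^2v_W$. As $x_*y_*=1-z$, this yields~\eqref{eq-hw}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-clt}: the local limit theorem}\label{sec-llt}

We return to the description of the epidemic in Section~\ref{sec-model}, still assuming that $\beta_G=0$ or $\var(I)<\infty$. It is enough to treat $\epsilon\in(0,z)$. Call two individuals \emph{neighbours} if they share a household or a workplace, so that each has at most $D=h+w-2$ neighbours. Call an individual \emph{silent} if it makes no contacts. This has probability $\phi=\E[\re^{-(\beta_H+\beta_W+\beta_G)I}]>0$.

\begin{lemma}\label{lem-bern}
There are $c>0$, a $\sigma$-field $\mcH_n$ and an event $\Omega_n\in\mcH_n$ with the following properties. First, $\P(\Zn\ge\epsilon n,\Omega_n^c)=O(1/n)$. Secondly, given $\mcH_n$, $\Zn$ is a known integer plus a sum of independent Bernoulli variables, and on $\Omega_n$ this sum has variance at least $cn$.
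\end{lemma}

\begin{proof}
Condition on the network throughout; the constants will not depend on it.

{\it The case $\beta_G>0$.} Colour the individuals red or blue by independent fair coins. Let $\mcR$ be the set of silent red individuals, other than the initial infective, who receive no local contact from anyone and no global contact from a red individual. Let $\mcH_n$ contain all information except the global contacts from blue individuals to $\mcR$. Members of $\mcR$ infect nobody, so the set of infected individuals outside $\mcR$ is $\mcH_n$-measurable. So is the sum $T_B$ of the periods of the infected blue individuals. Given $\mcH_n$, the members of $\mcR$ are infected independently, each with probability $1-\exp(-\beta_GT_B/n)$.

Any individual other than the initial infective belongs to $\mcR$ with probability at least $\frac12\phi^{D+1}(1-\beta_G/n)^n$. Resampling the colour, period and contacts of one individual changes $|\mcR|$ by at most one plus its old and new numbers of contacts. These have finite second moments, so $\var(|\mcR|)=O(n)$ by the Efron--Stein inequality. Hence $\P(|\mcR|<c_1n)=O(1/n)$ for some $c_1>0$.

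As in~\eqref{eq-walk}, $T_B$ is the value at time $\Zn$ of a random walk whose steps have mean $\frac12$ and finite variance. By Kolmogorov's inequality, this walk stays within $\epsilon n/4$ of its mean up to time $n$, with probability $1-O(1/n)$. So we may take $\Omega_n=\{|\mcR|\ge c_1n,\ \epsilon n/4\le T_B\le n\}$.

{\it The case $\beta_G=0$.} Now $\beta_H,\beta_W>0$. Choose $L$ with $\P(1/L\le I\le L)>0$. Explore the epidemic by processing discovered individuals one at a time. To process an individual is to reveal its period and contacts, after which those contacted count as discovered. Distances below refer to the graph of neighbours.

Suppose that $j$ is about to be processed, has an undiscovered neighbour $i$, and is at distance more than $4$ from the centres of all earlier trials. We then hold a \emph{trial} with centre $j$. Reveal the periods and contacts of $i$ and of all its neighbours, except for whether $j$ contacts $i$. The trial \emph{succeeds} if $1/L\le I_j\le L$, $i$ is silent, and no neighbour other than $j$ contacts $i$. In that case the indicator that $j$ contacts $i$ stays hidden and $i$ stays undiscovered. Otherwise the indicator is revealed. The processing of $j$ is then completed as usual.

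Everyone involved in a trial is within distance $2$ of its centre, so nobody is involved in two trials. A neighbour of $i$ that was processed earlier did not contact $i$, since $i$ is undiscovered. Before the trial, nothing is known about the periods and contacts of $i$, of $j$, or of the other unprocessed neighbours of $i$. Thus, given the past, each trial succeeds with probability at least $\phi^D\P(1/L\le I\le L)$.

Let $\mcH_n$ be generated by everything revealed, and let $Z_0$ be the number of individuals discovered. The individuals $i$ in successful trials are distinct and silent, and can be contacted only by their centres. So $\Zn$ equals $Z_0$ plus the sum of the hidden indicators. Given $\mcH_n$, these indicators are independent, with means bounded away from $0$ and $1$.

At least $(Z_0-1)/D$ individuals had an undiscovered neighbour when their turn came, and each of them is within distance $4$ of a centre. If $N$ trials are held, it follows that $\Zn\le Z_0+N\le1+CN$. So $\Zn\ge\epsilon n$ forces $N\ge c_2n$ for large $n$. By comparison with a binomial variable, there is $c_3>0$ such that the probability of holding this many trials with fewer than $c_3n$ successes is exponentially small. Take $\Omega_n$ to be the event that at least $c_3n$ trials succeed.
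\end{proof}

A sum of independent Bernoulli variables with variance $v$ has a characteristic function of modulus at most $\exp(-2vt^2/\pi^2)$ for $|t|\le\pi$. By Fourier inversion, its point probabilities are $O(v^{-1/2})$ and consecutive ones differ by $O(1/v)$. Hence $g_n(l)=\P(\Zn=l,\Omega_n)$ satisfies
\begin{equation}\label{eq-smooth}
g_n(l)\le\frac C{\sqrt n},\qquad|g_n(l+1)-g_n(l)|\le\frac Cn,\qquad\sum_{l\ge\epsilon n}|\P(\Zn=l)-g_n(l)|\le\frac Cn.
\end{equation}
It follows that $\limsup_n\P(|\Zn-nz|\le\eta\sqrt n)\le2C\eta$ for every $\eta>0$. If $\sigma^2$ were zero, this probability would tend to $\rho$ by~\eqref{eq-clt}. So $\sigma^2>0$.

Fix $\eta>0$ and let $\ell=\lfloor\eta\sqrt n\rfloor$. By~\eqref{eq-smooth}, uniformly in $l\ge\epsilon n$,
\[
\left|\sqrt n\,\P(\Zn=l)-\frac{\sqrt n}{\ell}\,\P(l\le\Zn<l+\ell)\right|\le C\eta+o(1).
\]
The limit in~\eqref{eq-clt} is continuous, so the distribution functions there converge uniformly. With $s=(l-nz)/\sqrt n$, the second term on the left is therefore $\rho\eta^{-1}\int_s^{s+\eta}\varphi_\sigma(t)\,{\rm d}t+o(1)$, uniformly in $l\ge\epsilon n$. Since $\varphi_\sigma$ is Lipschitz, letting $\eta\downarrow0$ proves~\eqref{eq-llt}.

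For fixed $K$, the terms of~\eqref{eq-tv} with $|l-nz|\le K\sqrt n$ have sum $o(1)$, by~\eqref{eq-llt}. By~\eqref{eq-clt}, the upper limit of the sum of the other terms tends to zero as $K\to\infty$. This completes the proof of Theorem~\ref{thm-clt}.

\section{Derivations and proofs when $\var(I)=\infty$}\label{sec-heavy}

\subsection{Final size as a function of severity}

Let $\beta_G>0$, and put $R(t)=1-\E[\re^{-\beta_GtS};S<\infty]$. This function is smooth, increasing and strictly concave on $(0,\infty)$, and $R(z)=z$.

\begin{lemma}\label{lem-R}
We have $R'(z)=\kappa/(1+\kappa)\in(0,1)$, and $\Zn/n=R(\Tn/n)+O_p(n^{-1/2})$ on $M_n$.
\end{lemma}

\begin{proof}
The upper left $2\times2$ block of the non-negative matrix $J$ has spectral radius less than one. So $(x,y,q)\mapsto(x-F,y-G,q)$ is a local diffeomorphism at $v_*$. The functions $x(q)$ and $y(q)$ in the proof of Lemma~\ref{lem-fixed} are continuous, so near $v_*$ they parametrise the curve on which $x=F$ and $y=G$. By Lemma~\ref{lem-cons}, on $M_n$,
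\[
(\hat x,\hat y)=(x(\hat q),y(\hat q))+O_p(n^{-1/2}).
\]
Substituting this into the third row of~\eqref{eq-approx} and using~\eqref{eq-QS} gives the second claim. Differentiating~\eqref{eq-QS} shows that $1-R'(z)$ is the Schur complement of the upper left block in ${\rm Id}-J$. Hence $1/(1-R'(z))=\lambda_3=1+\kappa$.
\end{proof}

Lemma~\ref{lem-R} concerns only the joint law of $(\Zn,\Tn)$, so it may be combined with the representation~\eqref{eq-walk}.

\subsection{Proof of Theorem~\ref{thm-heavy}}

Let $\tilde I$ be the difference of two independent copies of $I$. The concentration inequality of Esseen~\cite{Esseen} states that, for an absolute constant $C_0$ and all $s>0$,
\[
\sup_t\P(t\le W_n\le t+s)\le C_0\,s\left(n\E[\min(\tilde I^2,s^2)]\right)^{-1/2}.
\]
Since $\E[\tilde I^2]=\infty$, it follows that
\begin{equation}\label{eq-conc}
\sup_t\P(|W_n-t|\le K\sqrt n)\to0\qquad\text{for every }K>0.
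\end{equation}

(a) It suffices to show that $E_n=M_n\cap\{|\Zn-t_n|\le C\sqrt n\}$ has probability tending to zero, for every $C$ and every sequence of integers $t_n$. By Theorem~\ref{thm-lln} and a subsequence argument, we may assume that $t_n/n\to z$. As $R'(z)>0$, Lemma~\ref{lem-R} gives $\Tn=nR^{-1}(t_n/n)+O_p(\sqrt n)$ on $E_n$. Also on $E_n$, $|\Tn-W_{t_n}|$ is at most the sum of the $I_j'$ with $|j-t_n|\le C\sqrt n$, and this sum has mean $O(\sqrt n)$. So for each $\eta>0$ there is $K$ such that, for large $n$,
\[
\P(E_n)\le\eta+\P\left(|W_{t_n}-nR^{-1}(t_n/n)|\le K\sqrt n\right).
\]
The last term tends to zero by~\eqref{eq-conc}.

(b) By~\eqref{eq-conc}, $s_n/\sqrt n\to\infty$. Since $W_n/n\to1$ and $\Lambda(1)$ is non-degenerate, $s_n/n\to0$ and $\mu_n\to1$. Now $z_n$ solves $z_n=R(\mu_nz_n)$. As $R'(z)<1$, the implicit function theorem gives a root tending to $z$, and by strict concavity it is the only positive one.

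Put $\Lambda_n(t)=(W_{\lfloor nt\rfloor}-\lfloor nt\rfloor\mu_n)/s_n$. By Skorokhod's theorem for random walks (Kallenberg~\cite{Kall}, Theorem~16.14), the convergence $\Lambda_n(1)\convD\Lambda(1)$ implies that $\Lambda_n\convD\Lambda$ in the Skorokhod topology. Deleting the first $\lfloor\log n\rfloor$ steps changes $\Lambda_n$ uniformly by $O_p(s_n^{-1}\log n)=o_p(1)$. By~\eqref{eq-walk}, the convergence therefore holds also given $M_n$. The process $\Lambda$ is almost surely continuous at $z$, so Theorem~\ref{thm-lln} yields $\Lambda_n(\Zn/n)\,|\,M_n\convD\Lambda(z)$.

By~\eqref{eq-walk}, $\Tn-n\mu_nz_n=\mu_n(\Zn-nz_n)+s_n\Lambda_n(\Zn/n)$. Lemma~\ref{lem-R} and the mean value theorem now give, on $M_n$,
\[
\Zn-nz_n=\{R'(z)+o_p(1)\}\left\{\mu_n(\Zn-nz_n)+s_n\Lambda_n(\Zn/n)\right\}+O_p(\sqrt n).
\]
Since $R'(z)/(1-R'(z))=\kappa$, we conclude that $(\Zn-nz_n)/s_n=\kappa\Lambda_n(\Zn/n)+o_p(1)$ on $M_n$. This completes the proof.

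\section{Discussion}\label{sec-disc}

Theorems~\ref{thm-clt} and~\ref{thm-heavy} answer the question about a central limit theorem raised in~\cite{BBN}, and identify exactly when the fluctuations have order $\sqrt n$. The embedding makes no distinction between finite and infinite local outbreaks. All that it requires is stability of the final state, and Lemma~\ref{lem-fixed} shows that this holds whenever a major outbreak is possible.

Several questions remain. We have not obtained a rate of convergence, nor treated parameters that approach the threshold as $n\to\infty$. Formula~\eqref{eq-sigma} involves only one complex but, as with $z$ itself, exact evaluation becomes expensive for large $d$. The embedding should adapt to groups of bounded but unequal sizes and to partially vaccinated populations, once a counterpart of Lemma~\ref{lem-gap} is available. Finally, the monotonicity of $z$ in $\theta$, which is suggested by the computations in~\cite{BBN}, is not settled here.

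\end{document}
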